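\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\title[A Direct Proof of the Local-Time Correspondence]{%
  A Direct Proof of the Local-Time Correspondence for
  the Stochastic Heat and Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
  Foondun, Khoshnevisan, and Nualart proved that the linear
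  stochastic heat equation for the generator of a L\'evy process $X$
  has a random-field solution exactly when the symmetrization of $X$
  has local times, and that the wave equation obeys the same rule
  when $X$ is symmetric. Their argument passes through an integral
  test, and relies on a theorem of Hawkes to connect that test to
  local times.

  We give a short proof that needs neither the test nor Hawkes's
  theorem. One implication is a second-moment identity. The other
  comes from computing the area of a set of pairs of times in two
  ways. No potential theory, martingales, or strong Markov property
  are used. The integral test is recovered as a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\dot{w}$ be white noise on $\R_+\times\R^d$. Two of the simplest
equations that it can drive are the \emph{stochastic heat equation}
and the \emph{stochastic wave equation},
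\begin{equation}
  \partial_t H=\Delta H+\dot{w}
  \qquad\text{and}\qquad
  \partial_{tt} W=\Delta W+\dot{w}.
\end{equation}
Their solutions have pointwise values only when $d=1$; see Walsh
(1986) and Dalang (1999). This is also the only dimension in which
Brownian motion has local times. Foondun, Khoshnevisan, and Nualart
(2011), henceforth FKN, showed that the coincidence persists when
$\Delta$ is replaced by the generator of an arbitrary L\'evy process.
Their existence theorem is restated below as Theorem \ref{th:exist},
and the purpose of this note is to give a simpler proof of it.
[Their further results, on the regularity of solutions, are not
treated here.]

The proof in FKN has two halves. In the first, quasi-isometries with a
generalized Sobolev space show that a random-field solution exists if
and only if the characteristic exponent $\Psi$ of the process
satisfies
\begin{equation}\label{test}
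  \int_{\R^d}\frac{d\xi}{1+\Re\Psi(\xi)}<\infty.
\end{equation}
Criteria of this kind appear earlier in Dalang (1999) and
Brze\'zniak and van Neerven (2003). The second half is quoted from
Hawkes (1986): Condition \eqref{test} holds if and only if the
symmetrized process has local times. Most of the depth lies there. In
the standard treatment (Bertoin, 1996, Chapters II and V), sufficiency
follows from the Fourier method of Berman (1969). Necessity rests on
the potential-theoretic criterion for hitting points, due to Kesten
(1969) and Bretagnolle (1971); see also Khoshnevisan and Xiao (2009).

Eisenbaum, Foondun, and Khoshnevisan (2011, Theorem 3.1) later treated
the heat equation for a class of Markov processes. They assume
transition densities, reduce the problem to the finiteness of a
potential density on the diagonal, and quote Blumenthal and Getoor
(1968) for the equivalence of that condition with the existence of
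local times.

Here we go straight from the equation to the local times and back. The
covariance of the solution to the heat equation is the mean occupation
measure of the symmetrized process. Therefore the one real difficulty
is to turn the qualitative statement ``the occupation measure has a
density'' into the quantitative statement ``the mean time spent in
$[-\epsilon\,,\epsilon]^d$ is $O(\epsilon^d)$.'' Lemma \ref{lem:count}
does this with Tonelli's theorem and the independence of increments at
nonrandom times. As a result, the parabolic case uses no Fourier
analysis at all. The hyperbolic case reduces to the parabolic one by a
compactness argument. Beyond measure theory, the Wiener isometry, and
Plancherel's theorem, we quote only the Banach--Saks theorem for
Hilbert spaces.

The ingredients have precedents. The closest relative of Lemma
\ref{lem:count} is the covering lemma of Pruitt and Taylor (1969); see
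also Pruitt (1969). That lemma uses the strong Markov property to bound
the expected \emph{number} of small cubes hit by the path in terms of a
mean sojourn time. We count instead the first $\epsilon^d$ units of
\emph{time} spent in each cube. This variant, for which we know no
earlier source, does away with hitting times and is tied directly to
the occupation density. For symmetric Markov processes, a version of
the identity \eqref{id:2} is Proposition 7.3 of FKN, although it plays
no part in their proof of the existence theorem. The identity
\eqref{id:1} is the usual replica computation; compare Foondun and
Khoshnevisan (2013). Constructing local times as $L^2$-limits is
classical; see Geman and Horowitz (1980).

The equations and the theorem are stated in \S\ref{sec2}, and the whole
proof is in \S\ref{sec3}. In \S\ref{sec4} we deduce the test
\eqref{test}.

We close the Introduction with the definition of local times. The
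\emph{occupation measure} of a c\`adl\`ag process $Y$ on $\R^d$ is
given by
\begin{equation}
  Z(t\,,f):=\int_0^t f(Y_s)\,ds
  \qquad\text{for $t\ge0$ and bounded Borel $f:\R^d\to\R$,}
\end{equation}
and $Z(t\,,A):=Z(t\,,\1_A)$ for Borel sets $A$. The process \emph{has
local times} if, almost surely, $Z(t\,,dx)\ll dx$ for every $t$. Since
$Z(t\,,A)$ is nondecreasing in $t$, it is enough to check this for one
$t$ at a time.

\section{\bf Equations with a L\'evy generator}\label{sec2}

Let $X$ be a c\`adl\`ag L\'evy process on $\R^d$ with $X_0=0$,
generator $\sL$, and characteristic exponent $\Psi$, so that
$\E\exp(i\xi\cdot X_t)=\exp(-t\Psi(\xi))$. We study
\begin{equation}\label{heat}
  \left|\begin{aligned}
  &\partial_t H(t\,,x)=(\sL H)(t\,,x)+\dot{w}(t\,,x),\\
  &H(0\,,x)=0,
  \end{aligned}\right.
\end{equation}
and
\begin{equation}\label{wave}
  \left|\begin{aligned}
  &\partial_{tt} W(t\,,x)=(\sL W)(t\,,x)+\dot{w}(t\,,x),\\
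  &W(0\,,x)=\partial_t W(0\,,x)=0.
  \end{aligned}\right.
\end{equation}
The \emph{symmetrization} of $X$ is the L\'evy process $\bar X:=X-X'$,
where $X'$ is an independent copy of $X$. From now on, $Z$ is the
occupation measure of $\bar X$.

\begin{theorem}[FKN, Theorem 2.1]\label{th:exist}
  For every $d\ge1$ and every L\'evy process $X$ on $\R^d$, the
  following are equivalent:
  \begin{enumerate}
    \item Equation \eqref{heat} has a random-field solution.
    \item The process $\bar X$ has local times.
  \end{enumerate}
  If $X$ is symmetric, then they are also equivalent to:
  \begin{enumerate}\setcounter{enumi}{2}
    \item Equation \eqref{wave} has a random-field solution.
  \end{enumerate}
\end{theorem}

The terms have the same meaning as in FKN, which we now recall. We write
$\sS(\R^d)$ for the real Schwartz functions, $(\cdot\,,\cdot)$ for the
inner product of $L^2(\R^d)$, and
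$\hat\phi(\xi):=\int e^{i\xi\cdot x}\phi(x)\,dx$.

\subsection{The parabolic case}
Set $(P_s^*\phi)(y):=\E\phi(y-X_s)$. The weak solution to \eqref{heat}
is the Wiener integral
\begin{equation}
  H(t\,,\phi):=\int_0^t\int_{\R^d}(P^*_{t-s}\phi)(y)\,w(dy\,ds)
  \qquad\text{for $\phi\in\sS(\R^d)$}.
\end{equation}
It is linear in $\phi$, and the Wiener isometry gives
\begin{equation}\label{var:H}
  \E\left(|H(t\,,\phi)|^2\right)
  =\int_0^t\|P_s^*\phi\|_{L^2(\R^d)}^2\,ds.
\end{equation}

\subsection{The hyperbolic case}
Suppose $X$ is symmetric, so that $\Psi\ge0$. The weak solution to
\eqref{wave} is
\begin{equation}
  W(t\,,\phi):=\frac{1}{(2\pi)^{d/2}}\int_{\R^d}\int_0^t
  \frac{\sin\big((t-s)\sqrt{\Psi(\xi)}\big)}{\sqrt{\Psi(\xi)}}\,
  \overline{\hat\phi(\xi)}\,\hat w(ds\,d\xi).
\end{equation}
Here $\hat w(h):=(2\pi)^{-d/2}w(\hat h)$ is the spatial Fourier
transform of the noise, and the quotient is defined by continuity where
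$\Psi$ vanishes. This too is linear in $\phi$, and
\begin{equation}\label{var:W}
  \E\left(|W(t\,,\phi)|^2\right)=\frac{1}{(2\pi)^d}\int_{\R^d}\int_0^t
  \frac{\sin^2\big(s\sqrt{\Psi(\xi)}\big)}{\Psi(\xi)}\,
  |\hat\phi(\xi)|^2\,ds\,d\xi.
\end{equation}

\subsection{Random-field solutions}
Let $u$ stand for $H$ or $W$. FKN complete $\sS(\R^d)$, within the
Schwartz distributions, in the norm
$\phi\mapsto\|u(t\,,\phi)\|_{L^2(\P)}$. They then ask that the
completion contain every point mass, for every $t$. Written out, the
requirement is as follows.

\begin{definition}\label{def:RF}
  The equation for $u$ has a \emph{random-field solution} if for all
  $t>0$ and $x\in\R^d$ there exist
  $\phi_1,\phi_2,\ldots\in\sS(\R^d)$ such that
  $\{u(t\,,\phi_n)\}_{n\ge1}$ is Cauchy in $L^2(\P)$ and
  $\phi_n\to\delta_x$. The latter means that $(\phi_n\,,f)\to f(x)$
  for all $f\in C_c^\infty(\R^d)$.
\end{definition}

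Translating $\phi$ changes neither \eqref{var:H} nor \eqref{var:W}, so
we need to consider only $x=0$.

\section{\bf Solutions and local times: Proof of
  Theorem \ref{th:exist}}\label{sec3}

\subsection{The parabolic case}
For $\phi\in\sS(\R^d)$ and $x\in\R^d$ define
\begin{equation}
  \phi^\star(x):=\int_{\R^d}\phi(y)\phi(y+x)\,dy
  \quad\text{and}\quad
  (Z_t*\phi)(x):=\int_0^t\phi(x-\bar X_s)\,ds.
\end{equation}

\begin{proposition}\label{pr:heat}
  For all $t\ge0$ and $\phi\in\sS(\R^d)$,
  \begin{equation}\label{id:1}
    \E\left(|H(t\,,\phi)|^2\right)=\E Z(t\,,\phi^\star),
  \end{equation}
  and
  \begin{equation}\label{id:2}
    \E\left(\|Z_t*\phi\|_{L^2(\R^d)}^2\right)
    =2\int_0^t\E\left(|H(s\,,\phi)|^2\right)ds
    \le 2t\,\E\left(|H(t\,,\phi)|^2\right).
  \end{equation}
\end{proposition}

\begin{proof}
  For all $a,b\in\R^d$ we have
  $\int\phi(y-a)\phi(y-b)\,dy=\phi^\star(a-b)$. The integral of the
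  absolute value is at most $\|\phi\|^2_{L^2(\R^d)}$, which justifies
  Fubini's theorem below. Since $X$ and $X'$ are independent and have
  the same law,
  \[
    \|P_s^*\phi\|_{L^2(\R^d)}^2
    =\E\int_{\R^d}\phi(y-X_s)\phi(y-X_s')\,dy
    =\E\phi^\star(\bar X_s).
  \]
  This and \eqref{var:H} give \eqref{id:1}. Next, because $\phi^\star$
  is even and $\bar X$ has stationary increments,
  \[
    \E\left(\|Z_t*\phi\|_{L^2(\R^d)}^2\right)
    =2\int_0^t\int_s^t\E\phi^\star(\bar X_r-\bar X_s)\,dr\,ds
    =2\int_0^t\E Z(t-s\,,\phi^\star)\,ds.
  \]
  By \eqref{id:1}, this is the equality in \eqref{id:2}. The inequality
  holds because \eqref{var:H} is nondecreasing in $t$.
\end{proof}

The next lemma is the heart of the proof. Let
$B_n:=[-1/n\,,1/n]^d$, and write $|F|$ for the Lebesgue measure of a
set $F$ of times.

\begin{lemma}\label{lem:count}
  If $t>0$ and $Z(t\,,dx)\ll dx$ a.s., then
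  $\sup_{n\ge1}n^d\,\E Z(t\,,B_n)<\infty$.
\end{lemma}

\begin{proof}
  Partition $\R^d$ into the cubes $n^{-1}(k+[0\,,1)^d)$, where
  $k\in\mathbf{Z}^d$. Let $F_n\subseteq[0\,,t]$ consist of the first
  $n^{-d}$ units of time that $\bar X$ spends in each of these cubes
  $Q$. That is,
  \[
    F_n:=\bigcup_Q\left\{s\in[0\,,t]:\ \bar X_s\in Q
    \text{ and }Z(s\,,Q)<n^{-d}\right\}.
  \]
  The indicator of $F_n$ is jointly measurable in $(s\,,\omega)$, and
  the event $\{s\in F_n\}$ is determined by the path up to time $s$.
  Since $s\mapsto Z(s\,,Q)$ is continuous, nondecreasing, and starts at
  zero,
  \begin{equation}\label{cap}
    \left|\left\{s\in F_n:\ \bar X_s\in Q\right\}\right|
    =Z(t\,,Q)\wedge n^{-d}\qquad\text{for every $Q$}.
  \end{equation}

  Now consider the area $A_n$ of the random set
  \[
    \left\{(s\,,r):\ s\in F_n,\ s\le r\le s+t,\
    \bar X_r-\bar X_s\in B_n\right\}.
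  \]
  First hold $s$ fixed. The process
  $\{\bar X_{s+v}-\bar X_s\}_{v\ge0}$ is a copy of $\bar X$ that is
  independent of the event $\{s\in F_n\}$. By Tonelli's theorem,
  \[
    \E A_n=\int_0^t\P\{s\in F_n\}\,\E Z(t\,,B_n)\,ds
    =\E(|F_n|)\cdot\E Z(t\,,B_n).
  \]
  Next hold $r\in[0\,,2t]$ fixed. Then $\bar X_s$ must lie in
  $\bar X_r-B_n$, which meets at most $3^d$ of the cubes. By
  \eqref{cap}, the admissible values of $s$ have measure at most
  $3^dn^{-d}$. Hence $A_n\le 2t\,3^dn^{-d}$, and therefore
  \begin{equation}\label{count}
    \E(|F_n|)\cdot n^d\,\E Z(t\,,B_n)\le 2t\,3^d.
  \end{equation}

  It remains to bound $\E(|F_n|)$ from below. Fix a path for which
  $Z(t\,,dx)$ has a density $\ell$. Each $Q$ has volume $n^{-d}$, so
  the right-hand side of \eqref{cap} is at least
  $\int_Q(\ell\wedge1)\,dx$. Sum over $Q$ to obtain
  \begin{equation}\label{lower}
    \inf_{n\ge1}|F_n|\ge\int_{\R^d}(\ell(x)\wedge1)\,dx>0,
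  \end{equation}
  the last inequality because $\int\ell\,dx=t>0$. Thus
  $\inf_n\E(|F_n|)\ge\E(\inf_n|F_n|)>0$, and the lemma follows from
  \eqref{count}.
\end{proof}

\subsection{The hyperbolic case}

\begin{proposition}\label{pr:wave}
  If $X$ is symmetric, then for every $t>0$ there exists
  $c_t\in(0\,,\infty)$ such that for all $\phi\in\sS(\R^d)$,
  \begin{equation}
    c_t^{-1}\,\E\left(|H(t\,,\phi)|^2\right)
    \le\E\left(|W(t\,,\phi)|^2\right)
    \le c_t\,\E\left(|H(t\,,\phi)|^2\right).
  \end{equation}
\end{proposition}

\begin{proof}
  For $\lambda\ge0$ let
  \[
    a(\lambda):=\int_0^te^{-2s\lambda}\,ds
    \quad\text{and}\quad
    b(\lambda):=\int_0^t\frac{\sin^2(s\sqrt\lambda)}{\lambda}\,ds,
  \]
  where $b(0):=t^3/3$. The Fourier transform of $P_s^*\phi$ is
  $e^{-s\Psi}\hat\phi$. So, whether or not $X$ is symmetric,
  \eqref{var:H} and Plancherel's theorem give
  \begin{equation}\label{var:H:F}
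    \E\left(|H(t\,,\phi)|^2\right)=\frac{1}{(2\pi)^d}
    \int_{\R^d}a(\Re\Psi(\xi))\,|\hat\phi(\xi)|^2\,d\xi.
  \end{equation}
  In the symmetric case, \eqref{var:W} is the same formula with $b$ in
  place of $a$. Both $a$ and $b$ are continuous and strictly positive
  on $[0\,,\infty)$. As $\lambda\to\infty$,
  \[
    \lambda a(\lambda)=\frac{1-e^{-2t\lambda}}{2}\to\frac12
    \quad\text{and}\quad
    \lambda b(\lambda)=\frac t2-
    \frac{\sin(2t\sqrt\lambda)}{4\sqrt\lambda}\to\frac t2.
  \]
  Hence $b/a$ extends to a strictly positive continuous function on the
  compact set $[0\,,\infty]$, and so it is bounded away from zero and
  infinity.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{th:exist}]
  Fix $t>0$.

  \emph{(1) implies (2).} Choose $\phi_n\to\delta_0$ such that
  $\{H(t\,,\phi_n)\}_{n\ge1}$ is Cauchy in $L^2(\P)$. By \eqref{id:2},
  applied to $\phi_n-\phi_m$, the sequence $\{Z_t*\phi_n\}_{n\ge1}$ is
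  Cauchy in $L^2(\P\times dx)$. Call its limit $\ell$. After passing to
  a subsequence, we have $Z_t*\phi_n\to\ell$ in $L^2(\R^d)$ for almost
  every path.

  Fix such a path and any $f\in C_c^\infty(\R^d)$. The path is bounded
  on $[0\,,t]$, so the function $g(y):=\int_0^tf(y+\bar X_s)\,ds$ is
  also in $C_c^\infty(\R^d)$. Consequently,
  \[
    (\ell\,,f)=\lim_{n\to\infty}(Z_t*\phi_n\,,f)
    =\lim_{n\to\infty}(\phi_n\,,g)=g(0)=Z(t\,,f).
  \]
  Since $f$ is arbitrary, $Z(t\,,dx)=\ell(x)\,dx$.

  \emph{(2) implies (1).} Let $\rho$ be a smooth probability density
  supported in $[0\,,1]^d$, and set $\rho_n(x):=n^d\rho(nx)$. Then
  $\rho_n\to\delta_0$ and
  $\rho_n^\star\le\|\rho\|_\infty\,n^d\,\1_{B_n}$. By \eqref{id:1} and
  Lemma \ref{lem:count},
  \begin{equation}\label{bounded}
    \sup_{n\ge1}\E\left(|H(t\,,\rho_n)|^2\right)<\infty.
  \end{equation}
  The theorem of Banach and Saks (1930) states that every bounded
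  sequence in a Hilbert space has a subsequence whose arithmetic means
  converge in norm. By linearity, there are thus $n_1<n_2<\cdots$ such
  that $H(t\,,\phi_k)$ converges in $L^2(\P)$, where
  $\phi_k:=(\rho_{n_1}+\cdots+\rho_{n_k})/k$. Since
  $\phi_k\to\delta_0$, this proves (1).

  \emph{(1) and (3) are equivalent when $X$ is symmetric.} By
  Proposition \ref{pr:wave}, $\{H(t\,,\phi_n)\}_{n\ge1}$ is Cauchy in
  $L^2(\P)$ if and only if $\{W(t\,,\phi_n)\}_{n\ge1}$ is.
\end{proof}

\section{\bf An aside on the integral test}\label{sec4}

Condition \eqref{test} was not needed above, but it now follows in a
few lines. We thereby recover both the analytic criterion of FKN and
the case of Hawkes's theorem that they quote. We also find that the
averaging in the last proof can be dispensed with after the fact.

\begin{corollary}\label{cor:test}
  Conditions (1) and (2) of Theorem \ref{th:exist} are equivalent to
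  \eqref{test}. When they hold, $H(t\,,\rho_n)$ converges in $L^2(\P)$
  for every $t>0$, and so does $W(t\,,\rho_n)$ if $X$ is symmetric.
\end{corollary}

\begin{proof}
  Fix $t>0$. Like $b/a$, the function $(1+\lambda)a(\lambda)$ is bounded
  away from zero and infinity. By \eqref{var:H:F}, the norm
  $\|H(t\,,\phi)\|_{L^2(\P)}$ is therefore equivalent to
  $\|\hat\phi\|_{L^2(\nu)}$, where
  $\nu(d\xi):=d\xi/(1+\Re\Psi(\xi))$. Note that $|\hat\rho_n|\le1$ and
  $\hat\rho_n\to1$ pointwise.

  If (2) holds, then \eqref{bounded} and Fatou's lemma show that $\nu$
  is finite, which is \eqref{test}. If $\nu$ is finite, then
  $\hat\rho_n\to1$ in $L^2(\nu)$ by dominated convergence. Hence
  $H(t\,,\rho_n)$ converges in $L^2(\P)$, and (1) holds. Proposition
  \ref{pr:wave} transfers the convergence to $W$.
\end{proof}

\begin{remark}
  The first inequality in \eqref{lower} remains true when $\ell$ is the
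  density of the absolutely continuous part of $Z(t\,,dx)$. Thus
  \eqref{bounded}, and with it \eqref{test}, holds as soon as that part
  is nonzero with positive probability for a single $t>0$. This gives
  the known dichotomy: If $\bar X$ does not have local times, then
  $Z(t\,,dx)$ is a.s.\ singular for every $t>0$.\qed
\end{remark}

\end{document}
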